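\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{latexsym,amsfonts,amsmath}

\newtheorem{condition}{Condition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\pf}{\par\noindent\textit{Proof.} }
\newcommand{\epf}{$\hfill\Box$\bigskip}

\begin{document}

\title{On the necessity of drift conditions for the nonexplosion of nonhomogeneous Markov pure jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\par\noindent{\bf Abstract:}
We determine the Borel state spaces in which the nonexplosion of a nonhomogeneous Markov pure jump process is characterized by a drift function. For weakly Feller $Q$-functions, they are exactly the $\sigma$-compact spaces. Local compactness is needed precisely when the drift function is to be continuous, and the Feller property can be omitted precisely when the space is countable. In every Borel space that is not $\sigma$-compact, we construct a nonexplosive weakly Feller process that no finite family of test functions can distinguish from an explosive one. In particular, Mufa Chen's condition is not necessary for nonexplosion in general state spaces, which answers a question of Chen. The differential condition of Zheng and Zheng and of Chow and Khasminskii is shown to be necessary.
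\bigskip

\par\noindent{\bf Keywords:} Drift function. Nonhomogeneous Markov pure jump process. Nonexplosion. $\sigma$-compactness
\bigskip

\par\noindent{\bf AMS 2020 subject classification:} 60J76. 60J27. 54H05

\section{Introduction}

This paper is about the converse of the drift criterion for nonexplosion. Given a nonexplosive nonhomogeneous Markov pure jump process in a Borel state space, we ask whether there must be a drift function that proves its nonexplosion. The process is always the minimal one of Feller \cite{Feller} for a conservative $Q$-function.

For a homogeneous chain in a denumerable state space, Reuter \cite{Reuter} characterized nonexplosion by the absence of nontrivial bounded solutions to a linear system. In applications one usually prefers the sufficient condition of Mufa Chen \cite{Chen86,Chen04}. It is valid in general state spaces, and asks for one finite function $V\ge0$ such that $QV\le\alpha V$ and the jump rates are bounded on the sublevel sets of $V$. Spieksma \cite{Spieksma} proved its necessity in the denumerable case. Chen left the necessity in general state spaces as an open problem; see the closing paragraph of \cite{Chen15}.

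In the nonhomogeneous case, J.~Zheng and X.~Zheng \cite{Zheng} and Chow and Khasminskii \cite{Chow} gave a sufficient condition, in differential form, for denumerable chains with continuous rates. The work closest to ours is that of Zhang \cite{Zhang}. His Theorem 3.2 gives a drift condition, Condition \ref{C1} below, which is sufficient in every Borel space. It is proved there to be necessary under three hypotheses: the space is locally compact, the rates are bounded on compact sets uniformly in time, and the $Q$-function is weakly Feller. For almost sure reachability in discrete time, drift-type certificates in general state spaces have been studied recently \cite{Kordabad,Labbadi}. The converse statement in \cite[Theorem 4]{Kordabad} provides a certificate on an invariant set that depends on the initial distribution. The issue in Chen's problem and in Zhang's theorem is to find one function that is finite at every state.

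Our main contribution is a dichotomy.
\begin{itemize}
\item If the state space is $\sigma$-compact, Zhang's converse holds without local compactness. The boundedness hypothesis can be removed too, once the supremum of the rates in the drift condition is relaxed to a local time integral; the relaxed condition is still sufficient. Moreover, the drift function satisfies the differential form of the drift inequality, in the classical sense if the $Q$-function is continuous. See Theorem \ref{T1}.
\item If the state space is not $\sigma$-compact, the converse fails, and no other criterion based on finitely many test functions can restore it. There is a nonexplosive homogeneous weakly Feller $Q$-function with the following property: for any finitely many nonnegative measurable functions of time and state, some explosive $Q$-function has the same jump rates and the same null sets, and gives the same integrals to these functions at every time and state. See Theorem \ref{T3}.
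\end{itemize}
Thus Chen's problem has a negative answer, and the range of validity of the converse is known exactly; Theorem \ref{T4} gives the full classification. We also obtain the necessity of the condition of \cite{Chow,Zheng}, and a converse without topological assumptions for jump kernels of finite entropy.

As in \cite{Spieksma,Zhang}, we work with the discounted jump chain. Building a drift function as a series of hitting probabilities is an idea of Mertens, Samuel-Cahn and Zamir \cite{Mertens}; see also \cite[Theorem 9.4.2]{Meyn}. Here we randomize the stopping, which makes the terms continuous and yields the differential inequality. The negative result combines Hurewicz's theorem with a perturbation of the jump kernel that preserves finitely many integrals.

Section \ref{S2} fixes the setting. The converse theorems are proved in Section \ref{S3}, and their sharpness in Section \ref{S4}. Section \ref{S5} is a conclusion. The appendix contains the topological results that we quote and the proofs of two lemmas.

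\section{Definitions and basic facts}\label{S2}

Let $S$ be a nonempty Borel space, i.e., a topological space homeomorphic to a Borel subset of a Polish space, and let $\rho$ be a compatible metric. Put $Z:=[0,\infty)\times S$. Functions on $S$ are also regarded as functions on $Z$, and ``measurable'' means Borel measurable. We write $\mathbb N=\{1,2,\dots\}$, and $\mathcal N=\mathbb N^{\mathbb N}$ for the Baire space.

\begin{definition}
A $Q$-function on $S$ is a signed kernel $q(dy|x,t)=\tilde q(dy|x,t)-q_x(t)\delta_x(dy)$, where $\tilde q$ is a measurable kernel of finite measures, $\tilde q(\{x\}|x,t)=0$, $q_x(t)=\tilde q(S|x,t)$, and
\[
\Lambda(t,x):=\int_0^t q_x(s)ds<\infty,\quad\forall~(t,x)\in Z.
\]
It is called stable if $\bar q_x:=\sup_{t\ge0}q_x(t)<\infty$ for each $x\in S$, and homogeneous if it does not depend on $t$.
\end{definition}

Only stable $Q$-functions are considered in \cite{Zhang}. Local integrability is enough to define the process, as shown by Feinberg, Mandava and Shiryaev \cite{FMS}.

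For $\alpha\ge0$ and a measurable function $f$ on $Z$ that is bounded or $[0,\infty]$-valued, put
\begin{eqnarray}
\tilde Qf(t,x)&:=&\int_S f(t,y)\tilde q(dy|x,t),\nonumber\\
p_\alpha f(v,x)&:=&e^{\alpha v+\Lambda(v,x)}\int_v^\infty e^{-\alpha t-\Lambda(t,x)}\tilde Qf(t,x)dt.\label{E1}
\end{eqnarray}
For finite $f$, let $Qf(t,x):=\tilde Qf(t,x)-q_x(t)f(t,x)$.

The jump moments and post-jump states $(t_n,x_n)$ form a Markov chain with the substochastic kernel $p_0$, the missing mass being sent to an absorbing point $(\infty,x_\infty)$. Its law given $(t_0,x_0)=(v,x)$ is denoted by $\mathbb P_{v,x}$. The pure jump process is $X_t=x_n$ for $t_n\le t<t_{n+1}$, up to $t_\infty:=\lim_nt_n$. We call the process, and also $q$, nonexplosive if $\mathbb P_{0,x}(t_\infty=\infty)=1$ for each $x\in S$, and explosive otherwise.

Let $\alpha>0$. For $f\ge0$ we have
\begin{eqnarray}
p_\alpha^nf(v,x)&=&\mathbb E_{v,x}\left[e^{-\alpha(t_n-v)}f(t_n,x_n)I\{t_n<\infty\}\right],\label{E2}\\
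p_\alpha f(v,x)&\le& e^{\alpha v+\Lambda(v,x)}p_\alpha f(0,x).\label{E3}
\end{eqnarray}
It follows that
\begin{equation}\label{E4}
q\mbox{ is nonexplosive}\iff p_\alpha^n1\downarrow0\mbox{ pointwise on }Z.
\end{equation}

\begin{definition}
A $Q$-function is called weakly Feller if, for some $\alpha>0$, $p_\alpha f$ is continuous for each bounded continuous $f$ on $Z$. It is called continuous if $\tilde Qf$ is continuous on $Z$ for each bounded continuous $f$ on $S$.
\end{definition}

The first notion is the Feller hypothesis of \cite[Theorem 3.2]{Zhang}.

\begin{lemma}\label{L1}
\begin{itemize}
\item[(a)] If $q$ is weakly Feller, then the defining property holds for all $\alpha>0$.
\item[(b)] If $q$ is weakly Feller, then $\Lambda(T,\cdot)$ is bounded on compact sets for each $T\ge0$.
\item[(c)] If $q$ is continuous, then $\tilde Qf$ is continuous for each bounded continuous $f$ on $Z$, and $q$ is weakly Feller.
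\item[(d)] If $S$ is countable and discrete, then every $Q$-function is weakly Feller.
\end{itemize}
\end{lemma}
\pf See the appendix. \epf

\section{Drift conditions and their necessity}\label{S3}

We begin with Condition 3.1 of \cite{Zhang}.

\begin{condition}[Zhang]\label{C1}
There exist $\alpha>0$ and a measurable function $V:Z\to[0,\infty)$ such that
\begin{itemize}
\item[(a)] $p_\alpha V\le V$ on $Z$;
\item[(b)] for each $M<\infty$, $\bar q_x$ is bounded on $\{(t,x):V(t,x)\le M\}$.
\end{itemize}
\end{condition}

In \cite{Zhang}, part (b) is expressed through Borel sets $\tilde S_n\uparrow Z$ such that $\bar q_x$ is bounded on each $\tilde S_n$ and $\inf_{Z\setminus\tilde S_n}V\to\infty$. The two forms are equivalent: each sublevel set of $V$ lies in some $\tilde S_n$, and conversely one can take $\tilde S_n=\{V\le n\}$. If neither $q$ nor $V$ depends on time, then $p_\alpha V(x)=\tilde QV(x)/(\alpha+q_x)$. In that case (a) reads $QV\le\alpha V$, and Condition \ref{C1} is Chen's condition.

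We also use a weaker condition, which makes sense for $Q$-functions that are not stable.

\begin{condition}\label{C2}
Condition \ref{C1} holds with $\bar q_x$ in part (b) replaced by
\[
r(t,x):=\int_t^{t+1}q_x(s)ds.
\]
\end{condition}

Its sufficiency comes from the following estimate.

\begin{lemma}\label{L2}
Let $\alpha>0$, and let $W:Z\to[0,\infty]$ be measurable. If $p_\alpha W\le W$ and $r$ is bounded on $\{W<1\}$, then $\lim_np_\alpha^n1\le W$.
\end{lemma}
\pf Suppose $r\le R$ on $\{W<1\}$. Since $\mathbb P_{v,x}(t_1>v+1)=e^{-r(v,x)}$, on this set we have $p_\alpha1\le\beta:=1-(1-e^{-\alpha})e^{-R}<1$. We show by induction that $p_\alpha^n1\le\beta^n+W$. This is clear for $n=0$, and for all $n$ on $\{W\ge1\}$. On $\{W<1\}$, the inequality for $n$ gives $p_\alpha^{n+1}1\le\beta^np_\alpha1+p_\alpha W\le\beta^{n+1}+W$. \epf

For the converse, fix $\alpha>0$. Given a measurable function $\chi:S\to[0,1]$, define
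\[
h[\chi]:=\sum_{m=0}^\infty\big((1-\chi)p_\alpha\big)^m\chi .
\]
This is the probability that the chain with kernel $p_\alpha$ is ever stopped, if at each step it is stopped with probability $\chi(x_n)$.

\begin{lemma}\label{L3}
Let $q$ be nonexplosive, and let $\chi,\chi_1,\chi_2,\dots:S\to[0,1]$ be measurable.
\begin{itemize}
\item[(a)] The function $h=h[\chi]$ satisfies $\chi\le h\le1$ and $h=\chi+(1-\chi)p_\alpha h\ge p_\alpha h$. For each $x$, the function $h(\cdot,x)$ is locally absolutely continuous, with density
\begin{equation}\label{E5}
D[\chi](t,x):=(\alpha+q_x(t))(h(t,x)-\chi(x))-(1-\chi(x))\tilde Qh(t,x).
\end{equation}
Everywhere on $Z$,
\begin{equation}\label{E6}
D[\chi]+Qh\le\alpha h,\qquad |D[\chi]|\le(\alpha+q_x(t))h+\tilde Qh.
\end{equation}
\item[(b)] If $\chi_n\downarrow0$ pointwise, then $h[\chi_n]\downarrow0$ pointwise.
\item[(c)] If $q$ is weakly Feller and $\chi$ is continuous, then $h[\chi]$ is continuous.
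\item[(d)] Let $W:=\sum_kh[\chi_k]$, and suppose $W(0,x)<\infty$ for each $x\in S$. Then $W$ is finite on $Z$, and $p_\alpha W\le W$. For each $x$, the function $W(\cdot,x)$ is locally absolutely continuous, and $\partial_tW+QW\le\alpha W$ for almost all $t$.
\end{itemize}
\end{lemma}
\pf See the appendix. \epf

\begin{theorem}\label{T1}
Let $q$ be a $Q$-function on $S$.
\begin{itemize}
\item[(a)] If Condition \ref{C2} holds, then $q$ is nonexplosive.
\item[(b)] Suppose $S$ is $\sigma$-compact, and $q$ is weakly Feller and nonexplosive. Let $\alpha>0$, and let $g:S\to[0,\infty)$ be any function that is bounded on compact sets. Then Condition \ref{C2} holds with this $\alpha$ and a lower semicontinuous function $V$ with the following properties.
\begin{itemize}
\item[(i)] The function $t+g(x)$ is bounded on each sublevel set of $V$. In particular, if $\bar q_x$ is bounded on compact sets, the choice $g(x)=\bar q_x$ gives Condition \ref{C1}.
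\item[(ii)] For each $x$, the function $V(\cdot,x)$ is locally absolutely continuous, and for almost all $t$,
\begin{equation}\label{E7}
\frac{\partial V(t,x)}{\partial t}+\int_SV(t,y)q(dy|x,t)\le\alpha V(t,x).
\end{equation}
\item[(iii)] If $q$ is continuous, then $V(\cdot,x)$ is continuously differentiable, $\tilde QV(\cdot,x)$ is finite and continuous, and (\ref{E7}) holds everywhere.
\item[(iv)] If $S$ is locally compact, then $V$ is continuous.
\item[(v)] If $q$ is homogeneous, then $V(t,x)=e^{\alpha t}+W(x)$, where $W$ satisfies Chen's condition.
\end{itemize}
\end{itemize}
\end{theorem}

\pf (a) Lemma \ref{L2} applies to $V/M$ for each $M>0$. Let $M\to\infty$, and use (\ref{E4}).

(b) Take compact sets $K_k\uparrow S$. If $S$ is locally compact, take them so that their interiors cover $S$. By Lemma \ref{L1}(b), the function $g+\Lambda(k,\cdot)$ is bounded on compact sets. It is therefore locally bounded, since a convergent sequence together with its limit is compact. A locally finite partition of unity now gives a finite continuous function $g_k\ge g+\Lambda(k,\cdot)$. Put
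\[
\chi_{k,n}:=\min\{1,(g_k-n)^+\},\quad k,n\in\mathbb N.
\]
By Lemma \ref{L3}(b,c), the functions $h[\chi_{k,n}]$ are continuous and decrease to zero as $n\to\infty$. By Dini's theorem, there is $n_k$ such that, with $\chi_k:=\chi_{k,n_k}$ and $h_k:=h[\chi_k]$,
\begin{equation}\label{E8}
h_k\le2^{-k}\quad\mbox{on }[0,k]\times K_k.
\end{equation}
If $q$ is continuous, the functions $\tilde Qh[\chi_{k,n}]$ are also continuous by Lemma \ref{L1}(c), and they decrease to zero. In that case we take $n_k$ so large that, in addition,
\begin{equation}\label{E9}
\tilde Qh_k\le2^{-k}\quad\mbox{on }[0,k]\times K_k.
\end{equation}
Define
\[
W:=\sum_{k=1}^\infty h_k,\qquad V(t,x):=e^{\alpha t}+W(t,x).
\]
Then $V$ is finite and lower semicontinuous. The function $f(t,x)=e^{\alpha t}$ satisfies $p_\alpha f\le f$ by (\ref{E2}), and satisfies (\ref{E7}) with equality. Hence Lemma \ref{L3}(d) gives $p_\alpha V\le V$ and (ii).

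Let $M\in\mathbb N$, and fix an integer $T\ge1+\alpha^{-1}\log M$. Suppose $V(t,x)\le M$. Then $t+1\le T$ and $\sum_k\chi_k(x)\le M$. Thus $\chi_k(x)<1$ for some $k\in\{T,\dots,T+M\}$, and for this $k$,
\[
g(x)+r(t,x)\le g(x)+\Lambda(k,x)\le g_k(x)<1+\max_{T\le i\le T+M}n_i.
\]
This proves Condition \ref{C2} and (i).

Suppose $q$ is continuous, and fix $x$. The densities $D[\chi_k](\cdot,x)$ are continuous by (\ref{E5}). By (\ref{E6}), (\ref{E8}) and (\ref{E9}), the three series $\sum_kh_k$, $\sum_k\tilde Qh_k$ and $\sum_kD[\chi_k]$ converge uniformly on bounded time intervals. Summing the first inequality of (\ref{E6}) over $k$ gives (iii).

If $S$ is locally compact, (\ref{E8}) shows that $\sum_kh_k$ converges locally uniformly on $Z$, which gives (iv). If $q$ is homogeneous, then $p_\alpha$ preserves the class of time-independent functions, so that $W$ is time-independent. Since $p_\alpha W\le W$, $V(0,x)=1+W(x)$ and $r(0,x)=q_x$, (v) follows. \epf

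Theorem \ref{T1} contains Theorem 3.2 of \cite{Zhang}. Indeed, under the hypotheses made there, let $g$ be the sum of $\bar q_x$ and a nonnegative continuous function with compact sublevel sets. Then $V$ is continuous and has compact sublevel sets, and one can take $\tilde S_n=[0,n]\times K_n$. An example of a $\sigma$-compact space that is not locally compact is the space of finitely supported finite measures on $\mathbb R^d$ with the weak topology, which describes finite systems of particles of arbitrary masses.

The condition of \cite{Chow,Zheng} is shown in \cite[Proposition 3.1]{Zhang} to imply the drift conditions of that paper. In fact, it is itself necessary.

\begin{corollary}\label{Cor}
Let $S=\mathbb Z$, and let $t\mapsto q(\{j\}|i,t)$ be continuous for all $i,j\in\mathbb Z$. Then $q$ is nonexplosive if and only if there is a function $V:Z\to[0,\infty)$, continuously differentiable in $t$, such that for each $T>0$,
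\[
\sup_{t\le T}\tilde QV(t,i)<\infty\quad\forall~i\in\mathbb Z,\qquad\lim_{n\to\infty}\ \inf_{t\le T,~|i|>n}V(t,i)=\infty,
\]
and (\ref{E7}) holds on $[0,T]\times\mathbb Z$ with some constant $\alpha=\alpha_T>0$.
\end{corollary}
\pf The sufficiency is Theorem 1 of \cite{Chow}; see also \cite{Zheng}. For the necessity, $t\mapsto\tilde q(\cdot|i,t)$ is continuous in total variation by Scheff\'e's lemma. Thus $q$ is continuous, and Theorem \ref{T1}(b) applies with $g(i)=|i|$. \epf

The same construction gives a converse that involves no topology. It covers, for instance, stable $Q$-functions whose densities with respect to a fixed probability measure are bounded at each state and depend on the state only measurably.

\begin{theorem}\label{T2}
Let $q$ be a stable $Q$-function on a Borel space $S$. Suppose $\tilde q(dy|x,t)=a(t,x,y)\mu(dy)$ for a probability measure $\mu$ and a measurable function $a\ge0$, and that for some $\alpha>0$,
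\[
H(x):=\int_0^\infty e^{-\alpha t}\int_Sa(t,x,y)\log^+a(t,x,y)\,\mu(dy)dt<\infty,\quad\forall~x\in S.
\]
Then $q$ is nonexplosive if and only if Condition \ref{C1} holds.
\end{theorem}
\pf Only the necessity is to be proved. By Lemma 1(a) of \cite{FMS}, for a stable $Q$-function there are Borel sets $B_n\uparrow S$ with $\bar q_x<n$ on $B_n$. Put $u_n:=h[I_{S\setminus B_n}]$ and $C_k:=B_k\cap\{H\le k\}$, so that $C_k\uparrow S$. For $x\in C_k$, $n\ge k$ and $L>1$, splitting the integral according to whether $a\le L$ or $a>L$ gives
\[
u_n(0,x)=p_\alpha u_n(0,x)\le L\int_0^\infty e^{-\alpha t}\int_Su_n(t,y)\mu(dy)dt+\frac{k}{\log L}.
\]
The double integral tends to zero by Lemma \ref{L3}(b). Choosing first $L$ and then $n_k\ge k$, we obtain $u_{n_k}(0,\cdot)\le2^{-k}$ on $C_k$. By Lemma \ref{L3}(d), $V:=\sum_ku_{n_k}$ is finite and $p_\alpha V\le V$. If $V(t,x)\le M\in\mathbb N$, then $x\in B_{n_k}$ for some $k\le M+1$. This verifies Condition \ref{C1}(b). \epf

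\section{Sharpness of the hypotheses}\label{S4}

When a sufficient condition fails to be necessary, one may try to change the inequality, to change the growth requirement, or to use several test functions. The next definition treats these modifications together.

\begin{definition}\label{D}
Let $\mathcal F$ be a family of measurable functions from $Z$ to $[0,\infty]$. Two $Q$-functions $q$ and $q'$ on $S$ are called $\mathcal F$-equivalent if for each $(t,x)\in Z$,
\begin{itemize}
\item[(a)] $q'_x(t)=q_x(t)$;
\item[(b)] the measures $\tilde q'(\cdot|x,t)$ and $\tilde q(\cdot|x,t)$ have the same null sets;
\item[(c)] $\tilde Q'f(t,x)=\tilde Qf(t,x)$ in $[0,\infty]$ for each $f\in\mathcal F$.
\end{itemize}
We say that $\mathcal F$ certifies $q$ if every $Q$-function that is $\mathcal F$-equivalent to $q$ is nonexplosive.
\end{definition}

Consider any sufficient condition for nonexplosion that refers to the $Q$-function only through the jump rates, the null sets of the jump measures, and the functions $\tilde Qf$, $Qf$ or $p_\alpha f$ for $f\in\mathcal F$. If $q$ satisfies it, so does every $\mathcal F$-equivalent $q'$, and hence $\mathcal F$ certifies $q$. In particular, under Condition \ref{C1} or \ref{C2}, the family $\{V\}$ certifies $q$. Signed test functions are included by passing to their positive and negative parts.

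\begin{theorem}\label{T3}
Let $S$ be a Borel space that is not $\sigma$-compact. Then there is a nonexplosive homogeneous continuous $Q$-function $q$ on $S$ such that, for every finite family $\mathcal F$ of measurable functions from $Z$ to $[0,\infty]$, some explosive $Q$-function $q'$ is $\mathcal F$-equivalent to $q$. If the members of $\mathcal F$ do not depend on time, $q'$ can be taken homogeneous.

In particular, $q$ is weakly Feller and its rates are bounded on compact sets, but it satisfies none of Chen's condition, Condition \ref{C1} and Condition \ref{C2}.
\end{theorem}

The process constructed below climbs quickly through levels $n=1,2,\dots$, and stops on reaching a deadline $j$, which is resampled at a bounded rate. Finitely many test functions can hardly distinguish one distant deadline from a suitable much later one. This allows $q'$ to postpone the deadline forever, and to conceal the change by slightly altering the resampling.
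\bigskip

\pf \textit{Step 1: the $Q$-function $q$.} The space $Y:=\mathbb N\times\mathbb N\times\mathcal N$ is homeomorphic to $\mathcal N$. By Proposition \ref{PA}(a), we may regard it as a closed subset of $S$. Its points are written $(n,j,\theta)$, and $Y_n$ denotes the set of points with first coordinate $n$. Let $\mathcal P(Y_n)$ be the space of probability measures on $Y_n$ with the weak topology. By Proposition \ref{PA}(b), there is a continuous surjection
\[
\theta\in\mathcal N\mapsto(\mu_n^\theta)_{n\in\mathbb N}\in\prod_{n\in\mathbb N}\mathcal P(Y_n).
\]
On $Y$, define
\begin{equation}\label{E10}
\tilde q(\cdot|(n,j,\theta)):=I\{j>n\}\left(2^n\delta_{(n+1,j,\theta)}+\sum_{i=1}^\infty2^{-i}\delta_{(n+1,i,\theta)}+\mu_{n+1}^\theta\right).
\end{equation}
This is a continuous map from $Y$ to the locally convex space of finite signed measures on $S$ with the weak topology. By Proposition \ref{PA}(c), it extends continuously to $S$, with values that are finite nonnegative measures concentrated on $Y$. We have $\tilde q(\{x\}|x)=0$ both on and off $Y$, so the extension defines a homogeneous continuous $Q$-function $q$.

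After its first jump, if there is one, the process is in $Y$. There each jump increases $n$ by one, and a jump from $Y_n$ changes $j$ with probability at most $2/(2^n+2)$. By the Borel--Cantelli lemma, $j$ changes finitely often. Since the states with $j\le n$ are absorbing, the total number of jumps is almost surely finite. Thus $q$ is nonexplosive.

\medskip\noindent\textit{Step 2: the choice of $\theta$.} Let $\mathcal F=\{f_1,\dots,f_k\}$. For a Borel set $A\subseteq[0,\infty)$, let $\lambda(A)$ be the Lebesgue measure of $A\cap[0,1]$. We use an exhaustion argument of the kind used for convex sets of nonnegative random variables in \cite{Brannath}. Fix $n$. For $\mu\in\mathcal P(Y_n)$ and $l\le k$, put
\[
A_l(\mu):=\left\{t\ge0:\int f_l(t,y)\mu(dy)<\infty\right\}.
\]
If $\mu$ is a countable mixture with positive weights, then $A_l(\mu)\subseteq A_l(\mu')$ for each component $\mu'$. By mixing the members of $k$ minimizing sequences, we obtain one measure $\mu_n\in\mathcal P(Y_n)$ that minimizes $\lambda(A_l(\cdot))$ for all $l\le k$. Since $A_l((\mu+\mu_n)/2)=A_l(\mu)\cap A_l(\mu_n)$, the minimality implies
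\begin{equation}\label{E11}
\lambda(A_l(\mu_n)\setminus A_l(\mu))=0,\quad\forall~\mu\in\mathcal P(Y_n),~l\le k.
\end{equation}
For the rest of the proof, fix $\theta$ such that $\mu_n^\theta=\mu_n$ for all $n$.

Let $F_{n,j}(t)\in[0,\infty]^k$ be the vector whose $l$th coordinate is $f_l(t,(n,j,\theta))$ if $t\in A_l(\mu_n)$, and zero otherwise. Write $|\cdot|$ for the Euclidean norm. For any sequence $(j_m)$ in $\mathbb N$, applying (\ref{E11}) to $\mu=\sum_m2^{-m}\delta_{(n,j_m,\theta)}$ gives
\begin{equation}\label{E12}
\sum_{m=1}^\infty2^{-m}|F_{n,j_m}(t)|<\infty\quad\mbox{for $\lambda$-almost all }t.
\end{equation}
In particular, the set $T_n:=\{t\ge0:|F_{n,j}(t)|<\infty\mbox{ for all }j\}$ has $\lambda(T_n)=1$. Moreover,
\begin{equation}\label{E13}
\lim_{M\to\infty}\ \sup_j\lambda(|F_{n,j}|>M)=0.
\end{equation}
Otherwise there would be $\varepsilon>0$ and $(j_m)$ with $\lambda(|F_{n,j_m}|>2^m)\ge\varepsilon$ for all $m$. The points belonging to infinitely many of these sets would form a set of measure at least $\varepsilon$, contrary to (\ref{E12}).

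\medskip\noindent\textit{Step 3: exchanging deadlines.} Fix $n$ and $t\in T_n$. Define column vectors and a matrix by
\[
G_i:=(1,F_{n,i}(t))\in\mathbb R^{k+1},\qquad C:=\sum_{i=1}^\infty2^{-i}\frac{G_iG_i^\top}{|G_i|^2}.
\]
The matrix $C$ is symmetric, and its kernel consists of the vectors orthogonal to all $G_i$. Its range is therefore the span of the $G_i$. The pseudoinverse $C^+=\lim_{\varepsilon\downarrow0}(C^2+\varepsilon I)^{-1}C$ is measurable in $t$, and $CC^+z=z$ for each $z$ in this span.

Say that $j$ and $j'$ are \emph{close at $(n,t)$} if $2^n\|C^+\|\,|G_j-G_{j'}|\le1$, where $\|\cdot\|$ is the operator norm. For such a pair put
\[
d_i:=2^{n-1}\,2^{-i}\,\frac{G_i^\top C^+(G_j-G_{j'})}{|G_i|^2},\quad i\in\mathbb N.
\]
Then
\begin{equation}\label{E14}
|d_i|\le|d_i||G_i|\le2^{-i-1},\qquad\sum_{i=1}^\infty d_iG_i=2^{n-1}(G_j-G_{j'}).
\end{equation}

Let $\Gamma_{n,j}$ be the Borel set of those $t\in T_n$ for which infinitely many $j'$ are close to $j$ at $(n,t)$. For fixed $t\in T_n$ and $M<\infty$, only finitely many $j$ satisfy both $|F_{n,j}(t)|\le M$ and $t\notin\Gamma_{n,j}$. Indeed, infinitely many such indices would contain a subsequence along which $G_j$ converges, and all sufficiently late members of that subsequence would be close to each other. By dominated convergence,
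\[
\limsup_{j\to\infty}\big(1-\lambda(\Gamma_{n,j})\big)\le\sup_j\lambda(|F_{n,j}|>M).
\]
By (\ref{E13}), $\lambda(\Gamma_{n,j})\to1$ as $j\to\infty$, for each $n$. We can thus choose integers $J_n>n$ such that
\begin{equation}\label{E15}
\lambda(\Gamma_{n+1,j})\ge1-8^{-n},\quad\forall~j\ge J_n.
\end{equation}

\medskip\noindent\textit{Step 4: the $Q$-function $q'$.} Let $x=(n,j,\theta)$ with $j>n$, and let $t\in\Gamma_{n+1,j}$. Let $j'$ be the least integer that is at least $J_{n+1}$ and is close to $j$ at $(n+1,t)$. With the numbers $d_i$ associated with this pair at $(n+1,t)$, put
\begin{equation}\label{E16}
\tilde q'(\cdot|x,t):=2^n\delta_{(n+1,j',\theta)}+\sum_{i=1}^\infty(2^{-i}+d_i)\delta_{(n+1,i,\theta)}+\mu_{n+1}.
\end{equation}
For all other $(t,x)$, put $\tilde q'(\cdot|x,t):=\tilde q(\cdot|x)$. The kernel has been changed at countably many states, measurably in $t$, and so it is measurable.

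We compare (\ref{E16}) with (\ref{E10}), using (\ref{E14}) at level $n+1$. Since $2^{-i}+d_i>0$, the two measures are nonnegative and have the same null sets. The first coordinate of (\ref{E14}) reads $\sum_id_i=0$, so they have the same mass. If $t\notin A_l(\mu_{n+1})$, both give $f_l(t,\cdot)$ an infinite integral. If $t\in A_l(\mu_{n+1})$, then (\ref{E14}) gives
\[
2^nf_l(t,(n+1,j',\theta))+\sum_{i=1}^\infty d_if_l(t,(n+1,i,\theta))=2^nf_l(t,(n+1,j,\theta)),
\]
where all terms are finite and the series converges absolutely. Thus the two integrals of $f_l(t,\cdot)$ agree in this case as well. Hence $q'$ is a $Q$-function, and it is $\mathcal F$-equivalent to $q$. If the $f_l$ do not depend on time, each of the sets $A_l(\mu)$, $T_n$, $\Gamma_{n,j}$ is empty or equal to $[0,\infty)$, and $j'$ and $d_i$ do not depend on $t$. Then $q'$ is homogeneous.

\medskip\noindent\textit{Step 5: explosion.} Let $B:=\{(n,j,\theta):n\in\mathbb N,~j\ge J_n\}$. Start the $q'$-process at time zero from $(5,J_5,\theta)\in B$. Let $\zeta$ be the moment of the first jump to a state outside $B$, or $t_\infty$ if there is no such jump.

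At a state $(n,j,\theta)\in B$, the sojourn time is exponential with parameter $2^n+2$. Each level is visited at most once, so $\zeta$ has mean at most $\sum_{n\ge5}2^{-n}=1/16$. Hence $\zeta\le1$ with probability at least $15/16$.

Given the history up to the arrival at $(n,j,\theta)\in B$, the next jump moment has a density bounded by $2^{n+1}$. By (\ref{E15}), it falls in $[0,1]\setminus\Gamma_{n+1,j}$ with probability at most $2^{n+1}8^{-n}\le2^{-n}$. If it falls in $\Gamma_{n+1,j}$, then by (\ref{E16}) the jump leads outside $B$ with probability at most $2/(2^n+2)\le2^{1-n}$. Consequently, the probability that some jump in $[0,1]$ leads outside $B$ is at most $\sum_{n\ge5}3\cdot2^{-n}=3/16$.

If $\zeta\le1$ and no such jump occurs, then $t_\infty=\zeta\le1$. Thus $t_\infty\le1$ with probability at least $3/4$, and $q'$ is explosive.

The last assertion of the theorem follows from Lemma \ref{L1}(c), the continuity of $q_x$, and the comment after Definition \ref{D}. \epf

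\begin{remark}
The word ``finite'' in Theorem \ref{T3} cannot be replaced by ``countable''. For a nonexplosive $q$ on any Borel space, the functions
\[
W_{T,n}(t,x):=e^{\alpha(t-T)}+h[I\{\Lambda(T+1,\cdot)>n\}](t,x),\quad T,n\in\mathbb N,
\]
satisfy the hypotheses of Lemma \ref{L2}, and their infimum is zero by Lemma \ref{L3}(b). They therefore certify $q$. Criteria in which the integrand changes with the current state generally involve infinitely many functions, and Theorem \ref{T3} makes no claim about them.
\end{remark}

The roles of the Feller property and of local compactness can be seen from much simpler processes.

\begin{proposition}\label{P}
In each of the following cases, there is a homogeneous $Q$-function $q$ on $S$ such that $q_x$ is continuous, the process jumps at most twice, and the stated property holds.
\begin{itemize}
\item[(a)] If $S$ is uncountable and not compact: Condition \ref{C2} fails.
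\item[(b)] If $S$ is not $\sigma$-compact: $\tilde q(\cdot|x)$ is continuous in total variation, and Condition \ref{C2} fails.
\item[(c)] If some $x_*\in S$ has no compact neighbourhood: $\tilde q(\cdot|x)$ is continuous in total variation, and for every $V$ as in Condition \ref{C2}, $V(0,\cdot)$ is unbounded on each neighbourhood of $x_*$.
\end{itemize}
\end{proposition}

\pf In all three cases, $S$ contains an infinite closed discrete set $E=\{e_0,e_1,\dots\}$. By Tietze's theorem, there is a continuous function $c:S\to[0,\infty)$ with $c(e_l)=l$ for all $l\ge0$. Put $\psi(x):=\min\{1,\rho(x,E)\}$. For measurable functions $b_m:S\to[1,\infty)$, to be chosen below, define
\[
\tilde q(\cdot|x):=c(x)\delta_{e_0}+\psi(x)\sum_{m=1}^\infty2^{-m}\sum_{l=1}^\infty(1-|b_m(x)-l|)^+\delta_{e_l}.
\]
The inner sum is a probability measure, so $q_x=c(x)+\psi(x)$. The process enters $E$ at its first jump, and is absorbed at $e_0$ at the second jump at the latest. If all $b_m$ are continuous, the kernel is continuous in total variation.

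Suppose $V$ satisfies Condition \ref{C2}. Since $r(t,e_l)=l$, we have
$\varphi(l):=\inf\{V(t,e_i):t\ge0,~i\ge l\}\uparrow\infty$. The drift inequality gives
\begin{equation}\label{E17}
V(0,x)\ge\frac{\psi(x)}{\alpha+q_x}\,2^{-m}\varphi(\lfloor b_m(x)\rfloor),\quad\forall~x\in S,~m\in\mathbb N.
\end{equation}

(a) By Proposition \ref{PA}(d), we can choose $(b_m)$ so that $x\mapsto(b_m(x))_{m}$ maps $S\setminus E$ onto $\mathcal N$. Whatever $V$ is, some $x\notin E$ has $\varphi(b_m(x))\ge4^m$ for all $m$. Then $V(0,x)=\infty$ by (\ref{E17}), a contradiction.

(b) By Proposition \ref{PA}(a), $S$ contains a closed copy of $\mathcal N$, and hence two disjoint closed copies. Take $E$ in one of them, and let the $b_m$ be continuous extensions of the coordinate functions of the other. The argument in (a) applies.

(c) Choose $E$ with $x_*\notin E$. The closed ball of radius $1/m$ about $x_*$ is not compact, so by Tietze's theorem we can take $b_m$ continuous and unbounded on this ball. The first factor in (\ref{E17}) is bounded away from zero near $x_*$, and the assertion follows. \epf

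Part (a) shows that the Feller property cannot be deleted from Theorem \ref{T1}(b), or from Zhang's theorem, even when $S=\mathbb R$ and the jump rate is continuous. These kernels are concentrated on a fixed countable set, so the entropy assumption cannot be deleted from Theorem \ref{T2} either.

\begin{remark}
Without local boundedness of $\bar q_x$, the passage from Condition \ref{C1} to Condition \ref{C2} is needed even for a stable continuous $Q$-function on a compact space. Let $S$ be the disjoint union of the compact spaces $\mathbb N\cup\{\infty\}$ and $\mathcal P(\mathbb N\cup\{\infty\})$. From a measure $\mu$, the process jumps at rate one to a point with law $\mu$. From $l\in\mathbb N$, it jumps to the absorbing state $\infty$ at rate $l(1-|t-l|)^+$. Since $\bar q_l=l$, Condition \ref{C1} would force $\inf_tV(t,l)\to\infty$, and then $V(0,\mu)=\infty$ for a suitable $\mu$.
\end{remark}

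We can now state the classification of state spaces.

\begin{theorem}\label{T4}
Let $S$ be a nonempty Borel space.
\begin{itemize}
\item[(a)] Every nonexplosive $Q$-function on $S$ satisfies Condition \ref{C2} if and only if $S$ is countable.
\item[(b)] Every nonexplosive weakly Feller $Q$-function on $S$ satisfies Condition \ref{C2} if and only if $S$ is $\sigma$-compact.
\item[(c)] Every nonexplosive weakly Feller $Q$-function on $S$ satisfies Condition \ref{C2} with a continuous $V$ if and only if $S$ is locally compact.
\end{itemize}
The same equivalences hold for Condition \ref{C1}, if one restricts to stable $Q$-functions in (a), and to those with $\bar q_x$ bounded on compact sets in (b) and (c). They hold for Chen's condition, if one restricts to homogeneous $Q$-functions. In (a) and (b), ``satisfies Condition \ref{C2}'' can also be replaced by ``is certified by a finite family''.
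\end{theorem}

\pf If $S$ is countable, the discrete topology has the same Borel sets as the given one, and its compact sets are finite. Thus all versions of the ``if'' part of (a) follow from Lemma \ref{L1}(d) and Theorem \ref{T1}. If $S$ is uncountable, use a Borel isomorphism to carry the $Q$-function of Theorem \ref{T3} from $\mathcal N$, which is not $\sigma$-compact, to $S$. Homogeneity, nonexplosion and Definition \ref{D} depend only on the measurable structure, so this proves the ``only if'' part.

Part (b) follows from Theorems \ref{T1} and \ref{T3}. Since a locally compact Borel space is $\sigma$-compact, part (c) follows from Theorem \ref{T1}(b), Proposition \ref{P}(c) and Lemma \ref{L1}(c). \epf

\section{Conclusion}\label{S5}

For weakly Feller nonhomogeneous Markov pure jump processes, the converse of the drift criterion holds exactly in the $\sigma$-compact Borel spaces. There one drift function suffices, it can be taken in differential form, and the rates need only be locally integrable in time. In every other Borel space, some nonexplosive process requires infinitely many test functions. This determines how far the necessity theorem of \cite{Zhang} can be extended, and answers the question in \cite{Chen15} in the negative.

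\appendix
\section{Appendix}

The following known results are used in Section \ref{S4}.

\begin{proposition}\label{PA}
\begin{itemize}
\item[(a)] (Hurewicz) A Borel space that is not $\sigma$-compact contains a closed subset homeomorphic to $\mathcal N$.
\item[(b)] The probability measures on a Polish space form a Polish space in the weak topology. Every nonempty Polish space, and in particular every countable product of such spaces, is a continuous image of $\mathcal N$.
\item[(c)] (Dugundji) A continuous map $f$ from a nonempty closed subset $Y$ of a metric space to a locally convex space has a continuous extension to the whole space, with values in the convex hull of $f(Y)$.
\item[(d)] Every uncountable Borel space is Borel isomorphic to $\mathcal N$.
\end{itemize}
\end{proposition}
\pf For (a), embed the space as a Borel subset of the Hilbert cube. It is not an $F_\sigma$ set there, and Theorem 21.18 of \cite{Kechris} applies. For (b), see Theorems 17.23 and 7.9 of \cite{Kechris}; for (c), Theorem 4.1 of \cite{Dugundji}; and for (d), Theorem 15.6 of \cite{Kechris}. \epf

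\par\noindent\textit{Proof of Lemma \ref{L1}.} Let $f$ be bounded and continuous on $Z$, and put $f_T(t,x):=f(t,x)\min\{1,(T+1-t)^+\}$. By (\ref{E2}), for each $\beta>0$,
\[
|p_\beta f(v,x)-p_\beta f_T(v,x)|\le e^{-\beta(T-v)}\sup|f|.
\]
Hence $p_\beta f$ is continuous if all the functions $p_\beta f_T$ are.

(a) Suppose the Feller property holds for $\alpha$. The function $u(t,x):=e^{(\alpha-\beta)t}f_T(t,x)$ is bounded and continuous, and $p_\beta f_T(v,x)=e^{(\beta-\alpha)v}p_\alpha u(v,x)$.

(b) Put $J(v,x):=\alpha\int_v^\infty e^{-\alpha t-\Lambda(t,x)}dt$. Integration by parts gives
\[
w(v,x):=1-p_\alpha1(v,x)=e^{\alpha v+\Lambda(v,x)}J(v,x).
\]
The function $w$ is continuous and strictly positive, and $\partial_v\log J=-\alpha/w$. Therefore
\[
e^{-\Lambda(T,x)}\ge J(T,x)=w(0,x)\exp\left(-\int_0^T\frac{\alpha\,dv}{w(v,x)}\right).
\]
For compact $K\subseteq S$, the function $w$ is bounded away from zero on $[0,T]\times K$, and the assertion follows.

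(c) If $(s_n,y_n)\to(t,x)$, then $\delta_{s_n}\otimes\tilde q(\cdot|y_n,s_n)$ converges weakly to $\delta_t\otimes\tilde q(\cdot|x,t)$, as one sees by testing against bounded Lipschitz functions. Thus $\tilde Qf$ is continuous. In particular, $q_x(t)$ is jointly continuous, and hence so is $\Lambda$. In formula (\ref{E1}) for $p_\alpha f_T$, the integrand is jointly continuous and vanishes for $t\ge T+1$. Therefore $p_\alpha f_T$ is continuous.

(d) By (\ref{E1}), $p_\alpha f(\cdot,x)$ is continuous for each $x$. \epf

\par\noindent\textit{Proof of Lemma \ref{L3}.} Let $h^{(m)}$ be the sum of the first $m$ terms of the series defining $h=h[\chi]$. Then $h^{(0)}=0$ and
\[
h^{(m+1)}=\chi+(1-\chi)p_\alpha h^{(m)}=1-(1-\chi)(1-p_\alpha h^{(m)}).
\]
By induction, $h^{(m)}$ takes values in $[0,1]$ and is nondecreasing in $\chi$. The same is true of $h$. Since $h-h^{(m)}=((1-\chi)p_\alpha)^mh$, we have
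\begin{equation}\label{E18}
h^{(m)}\le h\le h^{(m)}+p_\alpha^m1.
\end{equation}

(a) Letting $m\to\infty$ in the recursion gives $h=\chi+(1-\chi)p_\alpha h$. This is at least $\chi$, and at least $p_\alpha h$ because $p_\alpha h\le1$. By (\ref{E1}), $p_\alpha h(\cdot,x)$ is locally absolutely continuous with density $(\alpha+q_x(t))p_\alpha h-\tilde Qh$. Multiplying by $1-\chi(x)$ gives (\ref{E5}). Since $\tilde Qh\le q_x(t)$,
\[
D[\chi]+Qh-\alpha h=-\chi\cdot(\alpha+q_x(t)-\tilde Qh)\le0.
\]
The second inequality of (\ref{E6}) is immediate from (\ref{E5}).

(b) The sequence is nonincreasing, and by (\ref{E18}), $h[\chi_n]\le\sum_{i<m}p_\alpha^i\chi_n+p_\alpha^m1$. Let $n\to\infty$ using dominated convergence, and then $m\to\infty$ using (\ref{E4}).

(c) By Lemma \ref{L1}(a), the functions $h^{(m)}$ and $p_\alpha^m1$ are continuous. By (\ref{E18}) and (\ref{E4}),
\[
h=\sup_mh^{(m)}=\inf_m\left(h^{(m)}+p_\alpha^m1\right).
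\]
Thus $h$ is both lower and upper semicontinuous.

(d) By (a) and (\ref{E3}), $h[\chi_k](v,x)\le e^{\alpha v+\Lambda(v,x)}h[\chi_k](0,x)$. Hence $W(\cdot,x)$ is finite and locally bounded. Monotone convergence gives $p_\alpha W\le W$, and so
\[
\int_0^T\tilde QW(t,x)dt\le e^{\alpha T+\Lambda(T,x)}W(0,x)<\infty.
\]
By (\ref{E6}), $\sum_k|D[\chi_k]|\le(\alpha+q_x(t))W+\tilde QW$, which is locally integrable in $t$. Therefore $W(\cdot,x)$ is locally absolutely continuous with density $\sum_kD[\chi_k]$. It remains to sum the first inequality of (\ref{E6}) at those $t$ for which $\tilde QW(t,x)<\infty$. \epf

\end{document}
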